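\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Quasiperiodic Jacobi Matrix with Diophantine Frequency, Positive Lyapunov Exponent, and Singular Continuous Spectrum for Almost Every Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Jacobi operator with diagonal $2\cos2\pi(\theta+j\omega+(-1)^js)$ and off-diagonal $2\nu\sin2\pi(\theta+(j+\frac12)\omega)$, for any Diophantine $\omega$ and any $\nu>0$. Its spectrum does not depend on $s$, and its Lyapunov exponent on the spectrum is a positive constant. We prove that for a dense $G_\delta$ set of $s$ the spectrum is purely singular continuous for almost every phase $\theta$. For $s$ outside a set of Hausdorff dimension zero, Anderson localization holds for almost every $\theta$. Hence the localization theorem of Ge and Jitomirskaya for Schr\"odinger operators does not extend to analytic Jacobi operators with a modulation of period two.
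\end{abstract}

\section{Introduction}

Let $\TT=\RR/\ZZ$ and $e(x)=\exp(2\pi ix)$. Fix $\nu>0$ and a frequency $\omega\in(0,1)$ such that, for some $c_\omega>0$ and $\tau\ge1$,
\begin{equation}\label{eq:DC}
\|k\omega\|\ge c_\omega|k|^{-\tau},\qquad k\in\ZZ\setminus\{0\}.
\end{equation}
For $\theta,s\in\TT$ we define $H=H(\theta,s)$ on $\ell^2(\ZZ)$ by
\begin{gather*}
(H\psi)(j)=b_j\psi(j+1)+b_{j-1}\psi(j-1)+a_j\psi(j),\\
a_j=2\cos2\pi\big(\theta+j\omega+(-1)^js\big),\qquad b_j=2\nu\sin2\pi\big(\theta+(j+\tfrac12)\omega\big).
\end{gather*}
Thus $H$ is a scalar Jacobi matrix whose coefficients are trigonometric polynomials sampled along a minimal rotation of $\TT\times\ZZ/2\ZZ$. For $s=0$ it is, up to a gauge, the extended Harper's model with couplings $\lambda_1=-\lambda_3=\nu$, $\lambda_2=0$. We say that $H$ has Anderson localization if it has an orthonormal basis of exponentially decaying eigenvectors.

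A positive Lyapunov exponent is expected to produce localization unless there is an arithmetic obstruction. The two classical obstructions are a Liouville frequency \cite{Go76,AS} and a resonant phase \cite{JS}, and the second concerns only a null set of phases. Jitomirskaya \cite{Ji} proved localization for the supercritical almost Mathieu operator for every Diophantine frequency and almost every phase, and suggested that this should hold for rather general quasiperiodic potentials. Bourgain and Goldstein \cite{BG} treated all analytic potentials for almost every frequency. Very recently Ge and Jitomirskaya \cite{GJ} settled the conjecture for analytic one-frequency Schr\"odinger operators. They proved localization on $\{L>0\}$ for every Diophantine frequency and all phases outside a set of Hausdorff dimension zero.

For Jacobi matrices, whose off-diagonal function may vanish, the known results have run parallel to those for Schr\"odinger operators. Localization for the extended Harper's model is in \cite{JKS}. Binder and Voda \cite{BV1,BV2} carried over the eigenvalue counting and separation estimates of Goldstein and Schlag \cite{GS}, absorbing the zeros of the off-diagonal function into exceptional sets. Our purpose is to show that the parallel does not reach the theorem of \cite{GJ}, at least when a modulation of period two is allowed.

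Let
\[
L(E)=\lim_{n\to\infty}\frac1{2n}\int_\TT\log\Big\|\prod_{j=2n-1}^{0}\frac1{b_j}\begin{bmatrix}E-a_j&-b_{j-1}\\ b_j&0\end{bmatrix}\Big\|\,d\theta
\]
be the Lyapunov exponent, and put
\[
\kappa=\frac{1+\sqrt{1+4\nu^2}}2,\qquad \gamma=\log\frac\kappa\nu>0 .
\]

\begin{mainthm}
Let $\omega$ satisfy \eqref{eq:DC} and let $\nu>0$.
\begin{enumerate}
\item[(a)] The spectrum of $H(\theta,s)$ does not depend on $\theta$ or $s$, and $L(E)=\gamma$ at each of its points.
\item[(b)] For every $s$ in a dense $G_\delta$ subset of $\TT$, the spectrum of $H(\theta,s)$ is purely singular continuous for almost every $\theta$.
\item[(c)] For every $s$ outside a set of Hausdorff dimension zero, $H(\theta,s)$ has Anderson localization for almost every $\theta$.
\end{enumerate}
\end{mainthm}

As $\nu$ varies, $\gamma$ takes every value in $(0,\infty)$. So there is a third obstruction to localization, which lies neither in the frequency nor in the phase and persists at arbitrarily large Lyapunov exponent. It is invisible to the spectrum, the density of states and the Lyapunov exponent, all of which are independent of $s$. We know of no earlier scalar analytic example of this kind.

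The mechanism is that the eigenvalues of $H$, as functions of $\theta$, form two families that are exact translates of each other. A resonance between the families therefore occurs for all $\theta$ at once. In \cite{GJ} such resonances are excluded by using that eigenvalue branches cannot cross. That argument is not available here, because $b_j$ vanishes for some phases.

Our construction needs the factor $(-1)^j$. We do not know whether an example exists whose coefficients are functions on $\TT$ alone, which is the exact setting of \cite{BV1}, and the Main Theorem does not decide that case.

\section{Preliminaries}

Constants $c,C>0$ depend only on $\omega$ and $\nu$. We put
\[
\alpha=2\omega,\qquad q=e(\alpha),\qquad r=\nu^2/\kappa^2=e^{-2\gamma},
\]
and note that $\kappa^2=\kappa+\nu^2$. On $\ell^2(\ZZ)$ let
\[
(S\psi)(j)=\psi(j+1),\quad (Z\psi)(j)=(-1)^j\psi(j),\quad (Q\psi)(j)=e(j\omega/2)\psi(j),
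\]
and let $\Delta=S+S^{-1}$ and $T=e(\omega)S^2$. For $s\in\CC$ define
\[
X_s=e(sZ)-i\nu\Delta,\qquad A_s=QX_sQ .
\]
The matrix $A_s$ is tridiagonal and complex symmetric, with
\[
A_s(j,j)=e\big(j\omega+(-1)^js\big),\qquad A_s(j,j+1)=-i\nu\, e\big((j+\tfrac12)\omega\big).
\]
It is a period two relative of the non-self-adjoint operators of Sarnak \cite{Sa}. For real $s$,
\begin{equation}\label{eq:HA}
H(\theta,s)=e(\theta)A_s+e(-\theta)A_s^* .
\end{equation}

The plan is as follows. We show that $A_s/\kappa$ is similar to a unitary operator $W_s$, and that $H$ is the almost Mathieu operator in a representation of the rotation algebra built from $W_s$. This is in the spirit of the chiral gauge of \cite{JK}. The spectral type of $H$ is then decided by whether $W_s$ has an eigenvector. In Fourier variables $W_s$ is a unitary $2\times2$ cocycle over the rotation by $\alpha$. Non-reducible cocycles of this sort exist by Eliasson's work \cite{El}, but we must find them inside one explicit family. The main estimate, Theorem \ref{thm:ldt}, is a deviations estimate in the parameter $s$ at a fixed spectral value. It uses determinants and Cartan's estimate in the manner of \cite{GS,BV1}.

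\begin{lem}\label{lem:W}
Let $W_s=\kappa^{-1}A_s(1+rT)^{-1}$.
\begin{enumerate}
\item[(i)] We have $TA_s=qA_sT$ and $TW_s=qW_sT$. For real $s$, $W_s$ is unitary.
\item[(ii)] There is a function $g$, holomorphic and without zeros in $|\zeta|<1/r$, such that $G=g(T)$ satisfies $GA_sG^{-1}=\kappa W_s$ for all $s\in\CC$.
\item[(iii)] There is a convolution operator $G_0$, such that $G_0$ and $G_0^{-1}$ have exponentially decaying kernels and $G_0A_0G_0^{-1}=\kappa Q^2$. Moreover $A_{1/2}=-ZA_0Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $Q^{-1}SQ=e(\omega/2)S$, and $S^2$ commutes with $X_s$. This gives the commutation relations. Since $\Delta Z=-Z\Delta$, for real $s$ the cross terms cancel in
\[
X_s^*X_s=X_sX_s^*=1+\nu^2\Delta^2=\kappa^2(1+rS^2)^*(1+rS^2).
\]
Hence $A_s$ is invertible and $A_s^*A_s=\kappa^2(1+rT)^*(1+rT)$, so $W_s$ is unitary.

(ii) By (i), $g(T)W_s=W_sg(qT)$. It therefore suffices to have $g(\zeta)/g(q\zeta)=1+r\zeta$. Take
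\[
\log g(\zeta)=-\sum_{k\ge1}\frac{(-r\zeta)^k}{k(1-q^k)},
\]
which converges for $|\zeta|<1/r$ by \eqref{eq:DC}.

(iii) Let $S_1=e(\omega/2)S$ and $\rho=\nu/\kappa$. Then
\[
A_0=\kappa Q^2(1-i\rho S_1)(1-i\rho S_1^{-1}),\qquad S_1Q^2=e(\omega)Q^2S_1 .
\]
The Laurent series of $\log(1-i\rho\zeta)+\log(1-i\rho\zeta^{-1})$ has no constant term. As in (ii), we can solve $g_0(\zeta)/g_0(e(\omega)\zeta)=(1-i\rho\zeta)(1-i\rho\zeta^{-1})$ with $\log g_0$ holomorphic near the unit circle. Put $G_0=g_0(S_1)$. The last identity follows from $Z\Delta Z=-\Delta$.
\end{proof}

In particular, for real $s$ the eigenvalues of $A_s$ lie on the circle $|z|=\kappa$. We call $z$ \emph{resonant of order $k$} if $k$ is odd and $z^2=\kappa^2e(k\omega)$. Define the antiunitary operator
\[
(\cJ\psi)(j)=(-1)^j\,\overline{\psi(1-j)} .
\]
Inspection of the matrix entries gives, for real $s$,
\begin{equation}\label{eq:J}
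\cJ^2=-1,\qquad \cJ T=T^{-1}\cJ,\qquad A_s\cJ=e(\omega)\cJ A_s .
\end{equation}

\begin{lem}\label{lem:nonres}
For real $s$, no eigenvalue of $A_s$ is resonant.
\end{lem}

\begin{proof}
Let $A_s\psi=z\psi$ with $0\ne\psi\in\ell^2$. By \eqref{eq:J}, $T^{-k}\cJ\psi$ is an eigenvector with eigenvalue $e((2k+1)\omega)\bar z$. If $z$ is resonant of order $2k+1$, this eigenvalue is $z$. The eigenvalues of $A_s$ are simple, because the Wronskian of two solutions has constant modulus and tends to zero for $\ell^2$ solutions. So $T^{-k}\cJ\psi=t\psi$ for some $t\in\CC$. Applying $T^{-k}\cJ$ once more gives $-\psi=|t|^2\psi$, which is absurd.
\end{proof}

For real $s$ define the unitary operators
\[
U=e(\theta)W_s,\qquad V=e(\theta)W_sT .
\]
Since $A_s=\kappa W_s(1+rT)$, it follows from \eqref{eq:HA} that
\begin{equation}\label{eq:HUV}
H=\kappa r\big(V+V^*+r^{-1}(U+U^*)\big),\qquad VU=qUV .
\end{equation}
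We compare this with the almost Mathieu operator
\[
(h_\varphi u)(n)=u(n+1)+u(n-1)+2r^{-1}\cos2\pi(\varphi+n\alpha)\,u(n),
\]
whose coupling is $r^{-1}>1$ and whose frequency $\alpha$ is Diophantine. We will use two known results.

\begin{thm}\label{thm:amo}
(i) (\cite{BJ}) The Lyapunov exponent of $h_\varphi$ equals $\log r^{-1}$ on its spectrum.

(ii) (\cite{Ji}, and in this form \cite[Theorem 1.1]{GJ}) There is a Borel set $\cN\subset\TT$ of measure zero such that, for $\varphi\notin\cN$ and $E\in\RR$, every polynomially bounded solution of $h_\varphi u=Eu$ decays exponentially. In particular $h_\varphi$ has Anderson localization for $\varphi\notin\cN$.
\end{thm}

\begin{lem}[Cartan's estimate]\label{lem:cartan}
Let $F$ be holomorphic with $|F|\le1$ in the disk $|s-s_1|\le6R$, where $s_1\in\RR$. Suppose $|F|\le e^{-B}$, $B>0$, on a subset of $[s_1-R,s_1+R]$ of measure at least $\rho R$, $0<\rho\le1$. Then $\log|F(s_1)|\le-cB/\log(2/\rho)$, with an absolute constant $c$.
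\end{lem}

Indeed, if $F(s_1)\ne0$, then \cite[Lecture 11, Theorem 4]{Le} applied to $F/F(s_1)$ gives $\log|F(s)|\ge C\log(2/\rho)\log|F(s_1)|$ for $|s-s_1|\le R$, outside disks whose radii add up to at most $\rho R/4$. These disks do not cover the given subset.

Part (a) of the Main Theorem follows at once from \eqref{eq:HUV}.

\begin{prop}\label{prop:spec}
For all $\theta,s\in\TT$, the spectrum and the density of states of $H(\theta,s)$ are those of $\kappa r\,h_\varphi$. On the spectrum, $L(E)=\gamma$.
\end{prop}

\begin{proof}
The density of states $N$ is given by $\int f\,dN=\ell(f(H))$, where
\[
\ell(Y)=\frac12\int_\TT\big(Y(0,0)+Y(1,1)\big)\,d\theta .
\]
The operator $U^mV^n$ depends on $\theta$ through the factor $e((m+n)\theta)$, and $U^{-n}V^n$ is a multiple of $S^{2n}$. So $\ell(U^mV^n)=0$ unless $m=n=0$. This fact and \eqref{eq:HUV} determine all moments of $N$, and the same computation applies to $\kappa r\,h_\varphi$. Hence the two densities of states agree. By minimality, each spectrum is the support of the density of states.

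Next, $\int_\TT\log|b_j|\,d\theta=\log\nu$, and the Thouless formula reads
\[
L(E)=\int\log|E-E'|\,dN(E')-\log\nu .
\]
The zeros of $b_j$ do not affect its usual proof. For $E\notin\RR$ it follows by writing the entries of the transfer matrix as determinants, and it extends to $\RR$ because both sides are subharmonic \cite{CS}. By Theorem \ref{thm:amo}(i), on the spectrum $L(E)=\log(\kappa r)+\log r^{-1}-\log\nu=\gamma$.
\end{proof}

\section{Estimates for the Dirichlet Determinants}

For a finite interval $\Lambda\subset\ZZ$ let $P_\Lambda$ be the coordinate projection. We write $Y_\Lambda$ for $P_\Lambda YP_\Lambda$ acting on $\CC^\Lambda$. Let
\[
D_\Lambda(s,z)=\det\big((A_s)_\Lambda-z\big),\qquad D_\emptyset=1,
\]
and put $\chi=1/(\tau+1)$ and $\chi'=\chi/(4\tau)$. All estimates in this section are uniform in the position of $\Lambda$ and in $z$, $|z|=\kappa$. We begin with an upper bound.

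\begin{lem}\label{lem:upper}
If $|\Lambda|\le n$, $|z|\le\kappa$ and $|\im s|\le1$, then
\[
\log|D_\Lambda(s,z)|\le|\Lambda|\log\kappa+Cn^{1-\chi}+Cn|\im s| .
\]
\end{lem}

\begin{proof}
Write $P=P_\Lambda$ and $W=W_s$. The entries of $G^{\pm1}$, $A_s$ and $W$ decay exponentially away from the diagonal, so their commutators with $P$ have trace norm at most $C$. The matrices $G^{\pm1}$ are upper triangular, so $(G^{-1})_\Lambda=(G_\Lambda)^{-1}$. By Lemma \ref{lem:W}(ii), $(A_s)_\Lambda$ is therefore similar to $\kappa W_\Lambda+R$, with $\|R\|_1\le C$ in the trace norm.

Since $W_s$ is unitary for real $s$, we have $\|W\|\le w:=\exp(C|\im s|)$. The identity
\[
PW^kP-W_\Lambda^k=\sum_{i=1}^{k-1}PW^{k-i}(1-P)WP\,W_\Lambda^{i-1}
\]
shows that its left side has trace norm at most $Ckw^k$. By Lemma \ref{lem:W}(i), $W^k(j+2,j+2)=q^kW^k(j,j)$. Summing two geometric series and using \eqref{eq:DC}, we get $|\tr PW^kP|\le Ck^\tau w^k$. Hence
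\[
|\tr W_\Lambda^k|\le Ck^\tau w^k,\qquad k\ge1 .
\]
Let $h=n^{-\chi}$ and $|z|=\kappa we^{h}$. Then $\|(\kappa W_\Lambda-z)^{-1}\|\le C/h$. Using $|\det(1+Y)|\le\exp\|Y\|_1$ and expanding the logarithm, we obtain
\begin{align*}
\log|D_\Lambda(s,z)|&\le\frac Ch+|\Lambda|\log|z|+\sum_{k\ge1}\frac{|\tr W_\Lambda^k|}{kw^ke^{kh}}\\
&\le|\Lambda|\log\kappa+Cn|\im s|+nh+Ch^{-\tau}.
\end{align*}
Here $nh=h^{-\tau}=n^{1-\chi}$. The maximum principle in $z$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:lower}
Let $s\in\RR$, $|\Lambda|=n$ and $0<t\le1$. Every arc of length $t$ on the circle $|z|=\kappa$ contains a point $z'$ with
\[
\log|D_\Lambda(s,z')|\ge n\log\kappa-Cn^{1-\chi}/t .
\]
\end{cor}

\begin{proof}
We have $|D_\Lambda(s,0)|=|\det(X_s)_\Lambda|$. The terms of this determinant correspond to families of disjoint pairs of neighbouring sites. Each pair contributes $\nu^2$. Since a pair contains one even and one odd site, the unpaired sites always contribute the same unimodular factor. So $|D_\Lambda(s,0)|=d_n$, where $d_0=d_1=1$ and $d_n=d_{n-1}+\nu^2d_{n-2}$. By induction $d_n\ge\kappa^{n-1}$.

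By Lemma \ref{lem:upper}, the function $n\log\kappa+Cn^{1-\chi}-\log|D_\Lambda(s,\cdot)|$ is nonnegative on the circle. By subharmonicity its mean is at most $Cn^{1-\chi}+\log\kappa$. The claim follows.
\end{proof}

Let $\sigma_1\le\dots\le\sigma_n$, $n=|\Lambda|$, be the singular values of
\[
(A_s-z)P_\Lambda:\CC^\Lambda\to\ell^2(\ZZ).
\]
We use this rectangular matrix because, unlike $(A_s)_\Lambda-z$, it does not see boundary states. The next bound plays the role of the eigenvalue count of \cite{BV1}.

\begin{lem}\label{lem:count}
For $s\in\RR$, $|z|=\kappa$ and $0<t\le1$,
\[
\#\{i:\sigma_i\le t\}\le C(nt^{1/\tau}+1).
\]
\end{lem}

\begin{proof}
We may assume that $t$ is small. Let $d$ be the number in question. There is a $d$-dimensional subspace of $\CC^\Lambda$ on which $\|(\kappa W_s-z)Gu\|\le C_0t\|Gu\|$, where $C_0=\|G\|\|G^{-1}\|$. Let $\Gamma$ be the arc $\{|\zeta|=1:|\kappa\zeta-z|\le2C_0t\}$. On this subspace $\|1_\Gamma(W_s)Gu\|^2\ge\frac34\|Gu\|^2\ge c\|u\|^2$, so
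\[
cd\le\tr\big(P_\Lambda G^*1_\Gamma(W_s)GP_\Lambda\big).
\]
Conjugation by $T^k$ preserves the trace and $G$. It replaces $\Lambda$ by $\Lambda-2k$ and $\Gamma$ by $q^{-k}\Gamma$. By \eqref{eq:DC}, the arcs $q^{-k}\Gamma$, $0\le k<K$, are disjoint for $K=[ct^{-1/\tau}]$. The corresponding intervals lie in one interval of length $n+2K$. Summing over $k$ gives $cdK\le\|G\|^2(n+2K)$.
\end{proof}

For $|\Lambda|=n$ put
\[
\Phi_\Lambda(s,z)=\max_{I\subset\Lambda}\nu^{\,n-|I|}|D_I(s,z)|,
\]
where $I$ runs over subintervals, including the empty one. The matrix $(A_s-z)P_\Lambda$ has $n+2$ nonzero rows. Deleting rows $i<i'$ leaves two triangular blocks and the block $(A_s)_I-z$, with $I=[i+1,i'-1]$. The resulting minor has modulus $\nu^{n-|I|}|D_I|$. So by the Cauchy--Binet formula
\begin{equation}\label{eq:CB}
|D_\Lambda(s,z)|\le\sigma_1\cdots\sigma_n\le(n+2)\Phi_\Lambda(s,z).
\end{equation}
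We say that $\Lambda$ is \emph{$\eps$-singular at $(s,z)$} if
\[
\Phi_\Lambda(s,z)\le(\kappa e^{-\eps})^{n}.
\]
We omit $z$ when it is fixed, and we set $\eps_0=\gamma/9$. The next two lemmas relate singular intervals to approximate solutions. The first is the Cramer's rule argument familiar from \cite{Ji}.

\begin{lem}\label{lem:A}
Let $s\in\RR$, $|z|=\kappa$, and let $m$ be large. Let $|\Lambda|=3m$ and let $p$ be in the middle third of $\Lambda$. Suppose that $u(p)=1$, that $|u|\le e^{\gamma m/10}$ at the two sites adjacent to $\Lambda$ and on $\Lambda$, and that $|(A_s-z)u|\le e^{-\gamma m/2}$ on $\Lambda$. Then $\Lambda$ is $\eps_0$-singular at $(s,z)$.
\end{lem}

\begin{proof}
We must show that $\nu^{3m-|I|}|D_I|\le\kappa^{3m}e^{-\gamma m/3}$ for $I\subset\Lambda$. If $3m-|I|\ge m/2$, this follows from Lemma \ref{lem:upper} and $\nu=\kappa e^{-\gamma}$.

Otherwise $I=[j_1,j_2]$ contains $p$, and both endpoints are at distance at least $m/2$ from $p$. For $j\ge p$, the $(p,j)$ entry of the adjugate of $(A_s)_I-z$ has modulus $\nu^{j-p}|D_{[j_1,p-1]}D_{[j+1,j_2]}|$, and symmetrically for $j\le p$. By Lemma \ref{lem:upper} this is at most
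\[
\kappa^{|I|}\exp\big(Cm^{1-\chi}-\gamma|j-p|\big).
\]
The vector $((A_s)_I-z)u|_I$ differs from $((A_s-z)u)|_I$ by terms at $j_1$ and $j_2$ of modulus at most $\nu e^{\gamma m/10}$. Apply the adjugate and take the coordinate $p$. This gives
\[
|D_I|\le C\kappa^{|I|}\exp\big(Cm^{1-\chi}+\gamma m/10-\gamma m/2\big),
\]
which suffices for large $m$.
\end{proof}

\begin{lem}\label{lem:B}
There is $c_1\in(0,1)$ with the following property. Let $s\in\RR$, $|z|=\kappa$, let $n=|\Lambda|$ be large and $\eps\ge n^{-\chi'}$. If $\Lambda$ is $\eps$-singular at $(s,z)$, then some unit vector $u$ supported in $\Lambda$ satisfies $\|(A_s-z)u\|\le e^{-c_1\eps n}$.
\end{lem}

\begin{proof}
We need $\sigma_1\le e^{-c_1\eps n}$, and may assume $\sigma_1>0$. Let $t=n^{-\chi/3}$. Corollary \ref{cor:lower} gives $z'$ with $|z'-z|\le t^2$ and $\log|D_\Lambda(s,z')|\ge n\log\kappa-Cnt$. The singular values at $z'$ are at most $\sigma_i+t^2\le e^t\max(\sigma_i,t)$. By \eqref{eq:CB} at $z'$,
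\[
\sum_i\log\max(\sigma_i,t)\ge n\log\kappa-Cnt .
\]
By Lemma \ref{lem:count},
\[
\sum_{\sigma_i<t}\log\frac t{\sigma_i}=\int_0^t\#\{i:\sigma_i\le y\}\frac{dy}y\le Cnt^{1/\tau}+C\log^+\frac1{\sigma_1}.
\]
Subtract, and use \eqref{eq:CB} at $z$. The result is
\[
\eps n\le\log(n+2)+Cn^{1-\chi/(3\tau)}+C\log^+\frac1{\sigma_1}.
\]
For large $n$ the first two terms on the right add up to at most $\eps n/2$.
\end{proof}

We now fix $z$ and vary $s$. For a real interval $J$, let $3J$ be the concentric interval of triple length.

\begin{lem}\label{lem:spread}
Let $|\Lambda|=n$, $|J|\le1/12$ and $0<\rho\le1$. Suppose $\Lambda$ is $\eps_0$-singular on a subset of $J$ of measure at least $\rho|J|$. Then $\Lambda$ is $\eps$-singular at every $s\in3J$, where
\[
\eps=\frac{c}{\log(2/\rho)}-C\big(n^{-\chi}+|J|\big).
\]
\end{lem}

\begin{proof}
Let $s_1\in3J$, $R=2|J|$ and $I\subset\Lambda$. By Lemma \ref{lem:upper}, with a suitable $C$ the function
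\[
F(s)=\nu^{n-|I|}D_I(s,z)\,\kappa^{-n}\exp\big(-Cn^{1-\chi}-Cn|J|\big)
\]
is bounded by $1$ for $|s-s_1|\le6R$. It is at most $e^{-\eps_0n}$ on the given subset of $J\subset[s_1-R,s_1+R]$. Apply Lemma \ref{lem:cartan}.
\end{proof}

Each use of Lemma \ref{lem:spread} lowers $\eps$, so it cannot be iterated directly. The key point is that $\eps$ can be restored by passing to a shorter interval of $\ZZ$.

\begin{lem}\label{lem:step}
There are $\eps_*\in(0,1/12)$ and $c_2\in(0,1)$ with the following property. Let $n=|\Lambda|$ be large, $n^{-\chi'}\le\eps\le\eps_*$ and $|J|\le\eps$. Suppose $\Lambda$ is $\eps$-singular at every $s\in J$. Then there is an interval $\Lambda'$, contained in the $n$-neighbourhood of $\Lambda$ and with $c_2\eps n\le|\Lambda'|\le n$, that is $\sqrt\eps$-singular at every $s\in3J$.
\end{lem}

\begin{proof}
Take $\eps_*\le\eps_0$ and let $m=[c_1\eps n/\gamma]$, so that $3m\le n$. Divide $\ZZ$ into blocks of length $m$. At most $C/\eps$ of them meet $\Lambda$.

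For $s\in J$ take $u$ from Lemma \ref{lem:B}, and normalize it so that $\max|u|=u(p)=1$. Then $\|(A_s-z)u\|\le\sqrt n\,e^{-c_1\eps n}\le e^{-\gamma m/2}$. By Lemma \ref{lem:A}, the block containing $p$ together with its two neighbours is $\eps_0$-singular at $s$. So a single interval $\Lambda'$ of length $3m$ is $\eps_0$-singular on a subset of $J$ of measure at least $c\eps|J|$.

We have $m^{-\chi}\le Cn^{-(1-\chi')\chi}\le Cn^{-\chi'}\le C\eps$. By Lemma \ref{lem:spread}, $\Lambda'$ is $\eps'$-singular on $3J$ with $\eps'=c/\log(2/\eps)-C\eps$. If $\eps_*$ is small enough, then $\eps'\ge\sqrt\eps$.
\end{proof}

\begin{thm}\label{thm:ldt}
There is $\beta>0$ such that for all large $n$, all $\Lambda$ with $|\Lambda|=n$ and all $|z|=\kappa$,
\[
\mes\{s\in[0,1]:\Lambda\text{ is $\eps_0$-singular at }(s,z)\}\le\exp(-n^\beta).
\]
\end{thm}

\begin{proof}
Choose $\beta>0$ so that
\[
4\beta\le\chi',\qquad 4\beta+2\beta\log\frac1{c_2\eps_*}<\frac12,
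\]
and suppose the estimate fails. We will transport the singularity to the solvable parameters $s=0$ and $s=1/2$.

Let $\eps_1=n^{-2\beta}$. Some interval $J_1\subset[0,1]$ of length $\eps_1$ meets the set in question in relative measure at least $\frac12\exp(-n^\beta)$. Since $cn^{-\beta}-C(n^{-\chi}+\eps_1)\ge\eps_1$, Lemma \ref{lem:spread} shows that $\Lambda_1=\Lambda$ is $\eps_1$-singular on all of $J_1$.

Fix $s_*\in\{0,1/2\}$ and put $\eps_{i+1}=\min(\sqrt{\eps_i},\eps_*)$. Repeated use of Lemma \ref{lem:step} gives intervals $\Lambda_i$ that are $\eps_i$-singular on $J_i$. Here we may choose for $J_{i+1}$ any subinterval of $3J_i$ of length $\min(3|J_i|,\eps_*)$. This length is at most $\eps_{i+1}$. We triple the intervals until their length is $\eps_*$, and then move them towards $s_*$. For some $k\le2\beta\log n+C$ we get $s_*\in J_k$ and $\eps_k=\eps_*$.

We check that Lemma \ref{lem:step} applies at each step. Since $\eps_i\ge\eps_*\eps_1^{2^{1-i}}$, for all $i\le k$ we have inductively
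\[
|\Lambda_i|\ge n\,\eps_1^2(c_2\eps_*)^k\ge\sqrt n .
\]
Thus $|\Lambda_i|$ is large, and $\eps_i\ge n^{-2\beta}\ge|\Lambda_i|^{-\chi'}$.

By Lemma \ref{lem:B} there is a unit vector $u$, supported within distance $n^2$ of $\Lambda$, with $\|(A_{s_*}-z)u\|\le e^{-c\sqrt n}$. Take first $s_*=0$. By Lemma \ref{lem:W}(iii), the vector $v=G_0u$ satisfies
\[
\|v\|\ge c,\qquad\|(\kappa Q^2-z)v\|\le Ce^{-c\sqrt n},
\]
and at least half of its mass lies within distance $2n^2$ of $\Lambda$. So some $j$ in this range has $|\kappa e(j\omega)-z|\le Ce^{-c\sqrt n}$. For $s_*=1/2$ we use $A_{1/2}=-ZA_0Z$ and find, in the same way, $j'$ with $|\kappa e(j'\omega)+z|\le Ce^{-c\sqrt n}$.

It follows that $0<|j-j'|\le5n^2$ and $\|2(j-j')\omega\|\le Ce^{-c\sqrt n}$. For large $n$ this contradicts \eqref{eq:DC}.
\end{proof}

\begin{cor}\label{cor:null}
For fixed $z$ with $|z|=\kappa$, the set of $s\in\TT$ for which $z$ is an eigenvalue of $A_s$ has measure zero.
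\end{cor}

\begin{proof}
Let $\Lambda_m$ be an interval of length $3m$ centered within one site of the origin. If $z$ is an eigenvalue of $A_s$, then by Lemma \ref{lem:A} the interval $\Lambda_m$ is $\eps_0$-singular at $(s,z)$ for all large $m$. Apply Theorem \ref{thm:ldt}.
\end{proof}

\section{The Spectral Type}

We first decide when $W_s$, or equivalently $A_s$, has an eigenvector. The use of Baire category in the next proof goes back to Gordon \cite{Go94} and to del Rio, Makarov and Simon \cite{DMS}, who treated rank one perturbations. There the eigenvalues are monotone in the parameter. Here Corollary \ref{cor:null} takes the place of monotonicity.

\begin{prop}\label{prop:generic}
The set of $s\in\TT$ for which $W_s$ has no eigenvalues is a dense $G_\delta$.
\end{prop}

\begin{proof}
Let $(f_l)$ be a dense sequence in the unit sphere of $\ell^2(\ZZ)$. Let $F_l$ be the set of $s$ for which $W_s$ has a unit eigenvector $u$ with $|\langle u,f_l\rangle|^2\ge2/3$. The set in the statement is the complement of $\bigcup_lF_l$. For $s\in F_l$ the eigenvalue $\zeta(s)$ of such a vector is unique, since eigenvectors with different eigenvalues are orthogonal.

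Let $s_n\in F_l$, $s_n\to s$, with eigenvectors $u_n$. Along a subsequence $u_n\to u$ weakly and $\zeta(s_n)\to\zeta$. Since $W_s$ is norm continuous in $s$, we get $W_su=\zeta u$, with $\|u\|\le1$ and $|\langle u,f_l\rangle|^2\ge2/3$. Thus $F_l$ is closed and $\zeta(\cdot)$ is continuous on it.

Suppose $F_l$ contains an interval. By Lemma \ref{lem:nonres}, the continuous function $\kappa\zeta(s)$ omits the resonant values, which are dense in the circle $|z|=\kappa$. It is therefore constant on the interval, contrary to Corollary \ref{cor:null}. So each $F_l$ is nowhere dense.
\end{proof}

Grouping the sites $2n,2n+1$ and taking Fourier series identifies $\ell^2(\ZZ)$ with $L^2(\TT,\CC^2)$. We denote this map by $v\mapsto\hat v$. Under it $S^2$ is multiplication by a character, so
\begin{equation}\label{eq:gram}
\begin{gathered}
\text{up to unimodular factors, the numbers }\langle T^kv,v'\rangle,\ k\in\ZZ,\\
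\text{are the Fourier coefficients of }\langle\hat v(x),\hat v'(x)\rangle_{\CC^2}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:typical}
For $s$ outside a set of Hausdorff dimension zero, $W_s$ has an exponentially decaying eigenvector.
\end{prop}

\begin{proof}
Let $\cB_m$ be the set of $s\in\TT$ for which some $\Lambda\subset[-m^2,m^2]$ of length $3m$ is $\eps_0$-singular at $(s,z)$, for some $z$ that is resonant of order $k$ with $|k|\le m^2$. By Theorem \ref{thm:ldt}, $\mes\cB_m\le Cm^4\exp(-m^\beta)$. Each $|D_I(s,z)|^2$ is a trigonometric polynomial in $s$ of degree at most $2|I|$. Hence $\cB_m$ is a union of at most $m^C$ arcs or points, and $\cB=\limsup\cB_m$ has Hausdorff dimension zero. Fix $s\notin\cB$.

\emph{A polynomially bounded solution exists.} Let $\mu$ be the spectral measure of $W_s$ for a unit vector $f$. The measure $B\mapsto(G^{-1}1_B(W_s)f)(j)$ has a density $\psi_\zeta(j)$ with respect to $\mu$, of $L^2(\mu)$ norm at most $\|G^{-1}\|$. So for $\mu$-almost every $\zeta$ the sequence $\psi_\zeta$ is polynomially bounded, and it solves $A_s\psi_\zeta=\kappa\zeta\psi_\zeta$. It is nonzero on a set of positive measure, since $\int\psi_\zeta\,d\mu=G^{-1}f$. Fix one such solution $\psi$, with $A_s\psi=z\psi$ and $\psi(p_0)\ne0$.

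It suffices to prove that $|\psi(p)|\le e^{-\gamma|p|/2000}$ for all large $|p|$, because then $G\psi$ is the required eigenvector. Suppose this fails for some large $|p|$, and let $m=[|p|/100]$.

\emph{Three approximate eigenvectors.} Lemma \ref{lem:A} applies to $\psi/\psi(p_0)$ and to $\psi/\psi(p)$. It gives two $\eps_0$-singular intervals of length $3m$ in $[-110m,110m]$, at distance at least $90m$ from each other. Lemma \ref{lem:B} gives unit vectors $u_1,u_2$ supported in them, with $\|(A_s-z)u_i\|\le e^{-cm}$. Put
\[
u_3=\cJ u_1,\qquad z_1=z_2=z,\qquad z_3=e(\omega)\bar z,\qquad v_i=Gu_i/\|Gu_i\| .
\]
By \eqref{eq:J} and Lemma \ref{lem:W}, $\|(\kappa W_s-q^kz_i)T^{-k}v_i\|\le Ce^{-cm}$ for all $i$ and $k$. Since $W_s$ is unitary, there is $c_3>0$ with
\[
|q^kz_i-z_j|\,|\langle T^{-k}v_i,v_j\rangle|\le Ce^{-2c_3m}.
\]
The entries of $G$ decay exponentially. So $|\langle T^{-k}v_i,v_j\rangle|\le Ce^{-c|k|}$ for $|k|\ge200m$, and $|\langle v_1,v_2\rangle|\le Ce^{-cm}$.

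\emph{The value $z$ is almost resonant.} Suppose that $|q^kz-z_3|\ge e^{-c_3m}$ for all $|k|\le200m$. Then the bounds above and \eqref{eq:DC} give
\[
\sum_{k\in\ZZ}\big|\langle T^{-k}v_i,v_j\rangle-\delta_{ij}\delta_{k0}\big|\le Ce^{-cm},\qquad 1\le i,j\le3 .
\]
By \eqref{eq:gram}, the Gram matrix of $\hat v_1(x),\hat v_2(x),\hat v_3(x)$ is then close to the identity. This is impossible for three vectors in $\CC^2$. Therefore $|z-z'|\le Ce^{-c_3m}$ for some $z'$ that is resonant of order $k$, with $|k|\le Cm$.

Now $\|(A_s-z')u_1\|\le Ce^{-cm}$. Normalize $u_1$ at a point where $|u_1|$ is maximal, and apply Lemma \ref{lem:A} at $z'$ with $m'=[c'm]$, where $c'>0$ is small. We obtain $s\in\cB_{m'}$. Since $s\notin\cB$, this can happen only for bounded $|p|$.
\end{proof}

It remains to pass from $W_s$ to $H$. The following dichotomy holds for every $s$.

\begin{thm}\label{thm:dichotomy}
Let $s\in\TT$.
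\begin{enumerate}
\item[(i)] If $W_s$ has no eigenvalues, then $H(\theta,s)$ has purely singular continuous spectrum for almost every $\theta$.
\item[(ii)] If $W_s$ has an eigenvector $u$ with eigenvalue $e(\varphi)$, then for every $\theta$ the operator $H(\theta,s)$ is unitarily equivalent to $\kappa r\,(h_{\theta+\varphi}\oplus h_{\theta+\omega-\varphi})$. In particular it has pure point spectrum for almost every $\theta$. If $u$ decays exponentially, then $H(\theta,s)$ has Anderson localization for almost every $\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For every $\theta$ there is a sequence $j_k\to\pm\infty$, as $k\to\pm\infty$, with $\sum_k|b_{j_k}|<\infty$. So $H$ is a trace class perturbation of a direct sum of finite matrices, and it has no absolutely continuous spectrum \cite{Do}. We must exclude eigenvalues.

We regard spectral measures of unitary operators as measures on $\TT$, through $\varphi\mapsto e(\varphi)$. Let $\mu_0$ be a probability measure of maximal spectral type for $W_s$. It has no atoms. By Fubini's theorem $\mu_0(\cN-\theta)=0$ for almost every $\theta$, where $\cN$ is the set from Theorem \ref{thm:amo}. Fix such a $\theta$, and suppose that $H\psi=\kappa rE\psi$ with $\|\psi\|=1$. The spectral measure $\mu$ of $U=e(\theta)W_s$ for $\psi$ has no atoms, and $\mu(\cN)=0$.

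The reducing subspace of $U$ generated by $\psi$ is isomorphic to $L^2(\mu)$, where $\psi$ becomes $1$ and $U$ becomes multiplication by $e(\varphi)$. Let $u_n\in L^2(\mu)$ be the projection of $V^n\psi$ onto this subspace. Then $u_0=1$ and $\|u_n\|\le1$. Apply $V^n$ to the eigenvalue equation, use \eqref{eq:HUV}, and project. This gives, for $\mu$-almost every $\varphi$,
\[
u_{n+1}(\varphi)+u_{n-1}(\varphi)+2r^{-1}\cos2\pi(\varphi+n\alpha)\,u_n(\varphi)=Eu_n(\varphi),\qquad n\in\ZZ .
\]
The function $\sum_n(1+n^2)^{-1}|u_n(\varphi)|^2$ is $\mu$-integrable, so these solutions are polynomially bounded. By Theorem \ref{thm:amo}(ii), $\mu$ is concentrated on the set $\Theta$ of those $\varphi$ for which $h_\varphi u=Eu$ has a nonzero exponentially decaying solution.

The set $\Theta$ is countable, by the usual duality argument. Let $\varphi,\varphi'\in\Theta$, with solutions $u,u'$, and put $f(x)=\sum_nu(n)e(nx)$ and $\tilde f(x)=\sum_nu'(n)e(nx)$. The analytic function $f$ satisfies
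\[
e(\varphi)f(x+\alpha)+e(-\varphi)f(x-\alpha)=r(E-2\cos2\pi x)f(x),
\]
and $\tilde f$ satisfies the same equation with $\varphi'$. Hence
\[
w(x)=e(\varphi)f(x+\alpha)\tilde f(x)-e(\varphi')f(x)\tilde f(x+\alpha)
\]
obeys $w(x-\alpha)=e(\varphi+\varphi')w(x)$. If $w\not\equiv0$, then $\varphi+\varphi'\in\alpha\ZZ$ in $\TT$. If $w\equiv0$, then $f/\tilde f$, divided by its modulus, is an eigenfunction of the rotation with eigenvalue $e(\varphi'-\varphi)$, and so $\varphi'-\varphi\in\alpha\ZZ$. Thus $\Theta$ lies in two orbits. This is a contradiction, since $\mu$ is a probability measure without atoms.

(ii) Let $\|u\|=1$, and let $u'$ be the normalization of $G\cJ G^{-1}u$. By \eqref{eq:J}, $W_su'=e(\omega-\varphi)u'$. The vectors $V^{-k}u$ and $V^{-k}u'$, $k\in\ZZ$, are eigenvectors of $U$ with eigenvalues
\[
e(\theta+\varphi+k\alpha)\qquad\text{and}\qquad e(\theta+\omega-\varphi+k\alpha).
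\]
These are all distinct by Lemma \ref{lem:nonres}, so the vectors are orthonormal. They are unimodular multiples of $T^{-k}u$ and $T^{-k}u'$. By \eqref{eq:gram}, $\hat u(x)$ and $\hat u'(x)$ form an orthonormal basis of $\CC^2$ for almost every $x$. Therefore the system is complete.

In this basis \eqref{eq:HUV} is the matrix of $\kappa r\,(h_{\theta+\varphi}\oplus h_{\theta+\omega-\varphi})$, and Theorem \ref{thm:amo}(ii) applies to both summands for almost every $\theta$. If $u$ decays exponentially, then so does $u'$, and so does any combination of the basis vectors with exponentially decaying coefficients.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) is Proposition \ref{prop:spec}. Part (b) follows from Proposition \ref{prop:generic} and Theorem \ref{thm:dichotomy}(i). Part (c) follows from Proposition \ref{prop:typical} and Theorem \ref{thm:dichotomy}(ii).
\end{proof}

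\end{document}
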